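\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Focusing NLS on hyperbolic space]{Blow-up and scattering without symmetry for the nonlinear Schr\"odinger equation on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
We ask which hypotheses are needed in the blow-up criterion for the focusing Schr\"odinger equation of power $p$ on $\HH^n$. For energy-subcritical $p\geq 1+\frac4{n-1}$, neither symmetry nor decay is needed: every nonzero $H^1$ solution whose energy is at most $\frac{(n-1)^2}8$ times its mass blows up, and this constant is optimal. In this range we prove, in all dimensions, the scattering/blow-up dichotomy conjectured by Banica and Duyckaerts. At the mass-critical power $1+\frac4n$, and slightly above it, we disprove their conjecture by constructing standing waves of negative energy. For radial data we obtain a criterion without finite variance for all the powers.
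\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq2$ and $1+\frac4n\leq p<1+\frac4{n-2}$, with no upper bound when $n=2$. We study the equation
$$(S)\left\{\begin{array}{c}
i\partial_t u+\Delta u+|u|^{p-1}u=0,\\
u(0)=u_0\in H^1(\HH^n),
\end{array}\right.$$
where $\Delta$ is the Laplace-Beltrami operator of hyperbolic space. The maximal solution is defined on an interval $(-T_-,T_+)$ and conserves
$$M(u)=\|u\|_2^2,\qquad E(u)=\frac12\|\nabla u\|_2^2-\frac1{p+1}\|u\|_{p+1}^{p+1}.$$
We say that it blows up if $T_-$ and $T_+$ are both finite. We say that it scatters if it is global and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\pm\infty$.

On $\RR^n$, negative energy and finite variance imply blow-up, with no symmetry assumption (Glassey \cite{Gl}). The variance can be traded for radial symmetry (Ogawa-Tsutsumi \cite{OT}), and both hypotheses were recently removed for the cubic equation on $\RR^3$ (Yang \cite{Ya}).

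The study of $(S)$ was begun by Banica \cite{Ba}, whose dispersive estimates were later sharpened in \cite{AP} and \cite{IS}. Let $r$ be the distance to the origin. She proved blow-up for radial data of finite variance, $ru_0\in L^2$, such that
\begin{equation}\label{banica}
E(u_0)<c_nM(u_0),\qquad c_n=\frac{\inf\Delta^2r^2}{16}=\min\Big\{\frac{(n-1)^2}8,\frac{n(n-1)}{12}\Big\}.
\end{equation}
Ma and Zhao \cite{MZ} treated nonradial data of negative energy for $p\geq1+\frac4{n-1}$. Their argument requires $\int r|u_0|^2<\infty$.

To describe the strongest known result we need some notation. Put $\nu=\frac{n-1}2$ and, for $\lambda\leq\nu^2$,
$$\|v\|_\lambda^2=\|\nabla v\|_2^2-\lambda\|v\|_2^2,\qquad E_\lambda(v)=E(v)-\frac\lambda2M(v).$$
Let $S_\lambda$ be the best constant in the inequality of Mancini and Sandeep \cite{MS},
\begin{equation}\label{PS}
\|v\|_{p+1}^2\leq S_\lambda\|v\|_\lambda^2,\qquad v\in H^1(\HH^n),\quad\lambda\leq\nu^2,
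\end{equation}
and set
$$\Lambda_\lambda=S_\lambda^{-\frac{p+1}{p-1}},\qquad e_\lambda=\frac{p-1}{2(p+1)}\Lambda_\lambda .$$
For $\lambda<\nu^2$ one has $\Lambda_\lambda=\|Q_\lambda\|_\lambda^2$ and $e_\lambda=E_\lambda(Q_\lambda)$, where $Q_\lambda$ is a ground state of $-\Delta Q-\lambda Q=Q^p$. Banica and Duyckaerts \cite{BD} conjectured that, for every $p\geq1+\frac4n$, a solution with $E_\lambda(u_0)<e_\lambda$ scatters if $\|u_0\|_\lambda^2<\Lambda_\lambda$ and blows up if $\|u_0\|_\lambda^2>\Lambda_\lambda$. They proved this for radial data and $n=2,3$, assuming in the blow-up part that the variance is finite or that $1+\frac4n<p\leq5$.

Our first result is the conjecture for $p\geq1+\frac4{n-1}$, with no restriction on the dimension or on the data.

\begin{theorem}\label{dich}
Let $1+\frac4{n-1}\leq p<1+\frac4{n-2}$ and $u_0\in H^1(\HH^n)$.

i) If $E_\lambda(u_0)<e_\lambda$ and $\|u_0\|_\lambda^2<\Lambda_\lambda$ for some $\lambda\leq\nu^2$, the solution scatters.

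ii) If $E_\lambda(u_0)<e_\lambda$ and $\|u_0\|_\lambda^2>\Lambda_\lambda$ for some $\lambda\leq\nu^2$, the solution blows up.

iii) In particular, it blows up if $u_0\neq0$ and $E(u_0)\leq\frac{(n-1)^2}8M(u_0)$. When this inequality is strict,
\begin{equation}\label{life}
T_-+T_+\leq\pi\Big((n-1)^2-\frac{8E(u_0)}{M(u_0)}\Big)^{-1/2}.
\end{equation}
The constant $\frac{(n-1)^2}8$ cannot be increased, even for radial data of compact support.
\end{theorem}

The proof uses the flow of a Busemann function. Under this flow the energy scales exactly, as it does under the dilations of $\RR^{n-1}$, and the generator is a bounded vector field. The same virial identity then gives scattering and blow-up, without concentration-compactness.

\begin{remark}
The spherical mean of the Busemann function is a multiple of the weight used in \cite{MZ} and, for the defocusing equation, in \cite{IS}. Scaling in only some of the variables is a known tool for partial confinement and for waveguides (\cite{Oh}, \cite{AC}, \cite{Lu}). The trapping argument is that of \cite{BD}, after Payne and Sattinger. Riccati inequalities for bounded virial multipliers appear in \cite{ND} and \cite{Ya}.
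\end{remark}

For radial data, the variance hypothesis can be removed for all the powers.

\begin{theorem}\label{rad}
Let $1+\frac4n\leq p<1+\frac4{n-2}$. If $u_0\in H^1(\HH^n)$ is radial and
$$E(u_0)<\frac{n^2(n-1)}{8(n+2)}M(u_0),$$
then the solution blows up.
\end{theorem}

This constant equals $c_n$ for $n=2,4$ and exceeds it for $n\geq5$. For $n=3$ it is $\frac9{20}$, whereas $c_3=\frac12$.

One would like to remove the radial symmetry as well, down to $p=1+\frac4n$, as the conjecture predicts. This is impossible.

\begin{theorem}\label{stand}
For every $n\geq2$ there is $\varepsilon_n>0$ such that, for $1+\frac4n\leq p<1+\frac4n+\varepsilon_n$, the equation $(S)$ has a standing wave $e^{i\omega t}\varphi$ with
$$\varphi\in H^1(\HH^n),\qquad r\varphi\in L^2(\HH^n),\qquad E(\varphi)<0.$$
For $p=1+\frac4n$, the ratio $E(\varphi)/M(\varphi)$ can be made arbitrarily negative.
\end{theorem}

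Negative energy implies $E_0(\varphi)<e_0$ and $\|\varphi\|_0^2>\Lambda_0$ (see \S3.1). So the conjecture of \cite{BD} is false in every dimension, and Glassey's theorem does not hold on $\HH^n$. At the mass-critical power, the criterion (\ref{banica}) fails for nonradial data whatever real constant replaces $c_n$.

The function $\varphi$ is concentrated near finitely many concentric circles. The inner rings tend to contract, the outer ones tend to expand, and their mutual attraction holds them in equilibrium. The Pohozaev identity on $\HH^n$ carries the weight $\cosh r$, and this makes the total energy negative. The balance of attracting and repelling chains is inspired by the Euclidean solutions of Musso, Pacard and Wei \cite{MPW}. Many bumps on a circle were used in \cite{WY}, and oscillating profiles along a curve in \cite{MMM}.

\begin{remark}
Two cases of the conjecture are not decided here. One is the blow-up part for $1+\frac4n+\varepsilon_n\leq p<1+\frac4{n-1}$; our $\varepsilon_n$ is not explicit. The other is the scattering part for $p<1+\frac4{n-1}$, outside the cases treated in \cite{BD}.
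\end{remark}

The plan is the following. Section 2 introduces the scaling and the virial identity. Theorems \ref{dich} and \ref{rad} are proved in \S3, and Theorem \ref{stand} in \S4. The periodic solutions needed in \S4 are studied in Appendix A.

\section{Hyperbolic space}
\subsection{The horospherical scaling}
The hyperbolic metric can be written
$$g=db^2+e^{2b}dx^2,\qquad (b,x)\in\RR\times\RR^{n-1},$$
with volume element $e^{2\nu b}db\,dx$. The Busemann function $b$ satisfies
$$|\nabla b|=1,\qquad\nabla^2b=g-db\otimes db,\qquad\Delta b=n-1.$$
The operators
$$\GG_\sigma v(b,x)=e^{\nu\sigma}v(b+\sigma,x)$$
form a unitary group on $L^2$, with generator $\DD=\partial_b+\nu$. An integration by parts gives $\|\DD v\|_2^2=\|\partial_bv\|_2^2-\nu^2\|v\|_2^2$. Hence $\|v\|_\lambda^2=A(v)+B(v)$, where
$$A(v)=\int_{\HH^n}e^{-2b}|\nabla_xv|^2,\qquad B(v)=\|\DD v\|_2^2+(\nu^2-\lambda)\|v\|_2^2 .$$
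Note that $A(v)>0$ if $v\neq0$. With $\mu=e^{2\sigma}$ and $\gamma=\frac{(n-1)(p-1)}2$, we have
\begin{equation}\label{scale}
A(\GG_\sigma v)=\mu A(v),\quad B(\GG_\sigma v)=B(v),\quad\|\GG_\sigma v\|_{p+1}^{p+1}=\mu^{\gamma/2}\|v\|_{p+1}^{p+1}.
\end{equation}

\subsection{The virial identity}
We use the following Cauchy theory (\cite{BD}, \S2.2). Let
$$q=\frac{4(p+1)}{n(p-1)},\qquad a=\frac{2(p-1)(p+1)}{4-(n-2)(p-1)}.$$
The maximal solution is continuous in $H^1$ and belongs to $L^q_{loc}W^{1,p+1}$. Its $H^1$ norm tends to infinity at any finite endpoint. If it belongs to $L^a((-T_-,T_+),L^{p+1})$, it scatters.

Write $f(u)=|u|^{p-1}u$, $\langle v,w\rangle=\int v\overline w$, and
$$P(v)=\Im\langle\DD v,v\rangle,\qquad K(v)=A(v)-\frac\gamma{p+1}\|v\|_{p+1}^{p+1}.$$
By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
P(v)^2\leq M(v)B(v).
\end{equation}

\begin{lemma}\label{vir}
Every solution of $(S)$ satisfies $\frac d{dt}P(u)=2K(u)$.
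\end{lemma}

\begin{proof}
Since $u_t=i(\Delta u+f(u))$ is continuous in $H^{-1}$,
$$\frac d{dt}\Im\langle\GG_\sigma u,u\rangle=\Re\langle\GG_\sigma u-\GG_{-\sigma}u,-\Delta u-f(u)\rangle .$$
Let $A(\cdot,\cdot)$ be the real bilinear form of $A$. By polarizing (\ref{scale}), we find that $-\Delta u$ contributes $(e^{2\sigma}-1)A(\GG_{-\sigma}u,u)$ to the right-hand side.

We integrate in time, divide by $\sigma$ and let $\sigma\to0$. For almost every $t$, the quotient $\sigma^{-1}(\GG_\sigma u-\GG_{-\sigma}u)$ converges to $2\DD u$ in $L^{p+1}$, and its norm is at most $C\|u\|_{W^{1,p+1}}$. So dominated convergence applies. Finally,
$$\Re\langle\DD u,f(u)\rangle=\Big(\nu-\frac{2\nu}{p+1}\Big)\|u\|_{p+1}^{p+1}=\frac\gamma{p+1}\|u\|_{p+1}^{p+1}.\qedhere$$
\end{proof}

\section{Scattering and blow-up solutions}
In \S3.1--\S3.3 we assume $p\geq1+\frac4{n-1}$, that is $\gamma\geq2$, except in (\ref{low}) and its immediate consequences, which hold for all $p$. We write $\Lambda=\Lambda_\lambda$ and $e=e_\lambda$.

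\subsection{The sign of the virial functional}
By (\ref{PS}),
\begin{equation}\label{low}
\|v\|_\lambda^2\leq\Lambda\quad\Longrightarrow\quad E_\lambda(v)\geq\frac{p-1}{2(p+1)}\|v\|_\lambda^2 .
\end{equation}
In particular $\|v\|_\lambda^2=\Lambda$ implies $E_\lambda(v)\geq e$. So $\|u(t)\|_\lambda^2-\Lambda$ keeps a strict sign when $E_\lambda(u_0)<e$. Also, $\|v\|_\lambda^2>\Lambda$ whenever $v\neq0$ and $E_\lambda(v)\leq0$.

\begin{lemma}\label{sign}
Let $v\neq0$ and $\delta=2(e-E_\lambda(v))>0$. If $\|v\|_\lambda^2<\Lambda$, then $K(v)\geq\frac\delta\Lambda A(v)$. If $\|v\|_\lambda^2>\Lambda$, then
$$K(v)\leq-\max\{\delta,\ B(v)-2E_\lambda(v)\}.$$
\end{lemma}

\begin{proof}
By (\ref{scale}), and since $\gamma\geq2$, the quantity $E_\lambda(\GG_\sigma v)$ is a concave function of $\mu$. Its derivative at $\mu=1$ is $K/2$. Thus
\begin{equation}\label{tang}
2E_\lambda(\GG_\sigma v)\leq2E_\lambda(v)+(\mu-1)K .
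\end{equation}
Letting $\mu\to0$ gives $K\leq2E_\lambda(v)-B$.

If $B<\Lambda$, take $\mu=(\Lambda-B)/A$. Then $\|\GG_\sigma v\|_\lambda^2=\Lambda$, so (\ref{tang}) gives $(\mu-1)K\geq\delta$. When $A+B<\Lambda$ we have $0<\mu-1\leq\Lambda/A$, which proves the first claim. When $A+B>\Lambda$ we have $0<\mu<1$, so $K\leq-\delta$.

If $B\geq\Lambda$, then $K\leq2E_\lambda(v)-\Lambda\leq-\delta$, because $2e<\Lambda$.
\end{proof}

\subsection{Scattering}
Let $u_0\neq0$ be as in Theorem \ref{dich} i). Then $\|u(t)\|_\lambda^2<\Lambda$ for all $t$, so $u$ is bounded in $H^1$ and global. By (\ref{CS}), $P(u)$ is bounded. Lemmas \ref{vir} and \ref{sign} then give
$$\int_\RR A(u(t))\,dt<\infty .$$
Apply (\ref{PS}) to $\GG_\sigma u(t)$ with $\mu=\Lambda/A(u(t))$. Since $\|\GG_\sigma u(t)\|_\lambda^2\leq2\Lambda$, we get $\|u\|_{p+1}^{p+1}\leq CA(u)^{\gamma/2}$. Hence
$$u\in L^{a_0}(\RR,L^{p+1})\cap L^\infty(\RR,L^{p+1}),\qquad a_0=\frac{4(p+1)}{(n-1)(p-1)}.$$
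We have $a_0\leq a$, because
$$2\big(4-(n-2)(p-1)\big)\leq\frac8{n-1}\leq(n-1)(p-1)^2.$$
So $u\in L^a(\RR,L^{p+1})$, and $u$ scatters.

\subsection{Blow-up solutions}
Let $u_0$ be as in ii). By Lemmas \ref{vir} and \ref{sign} and by (\ref{CS}),
$$P'\leq-F(P),\qquad F(s)=2\max\Big\{\delta,\ \frac{s^2}M-2E_\lambda\Big\}.$$
Therefore $T_-+T_+\leq\int_\RR ds/F(s)<\infty$.

For iii), take $\lambda=\nu^2$. The hypothesis reads $E_\lambda(u_0)\leq0$, so ii) applies by (\ref{low}). If $E_\lambda<0$,
$$T_-+T_+\leq\int_\RR\frac{ds}{2s^2/M+4|E_\lambda|}=\pi\sqrt{\frac M{8|E_\lambda|}},$$
which is (\ref{life}).

Now let $c>\nu^2/2$. The bottom of the spectrum of $-\Delta$ on radial functions is $\nu^2$, so there is a radial $v\in C_0^\infty$ with $\|\nabla v\|_2^2<2c\|v\|_2^2$. Small multiples of $v$ satisfy $E<cM$, and they scatter by i). Theorem \ref{dich} is proved.

\subsection{Proof of Theorem \ref{rad}}
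Let $\overline b(r)$ be the mean of $b$ on the sphere of radius $r$, and let $h=\frac n{n-1}\overline b\,'$. This function is bounded and positive, and $h'+(n-1)h\coth r=n$. For radial $u$, the formula for $\nabla^2b$ gives
$$\frac n{n-1}A(u)=\int h'|u_r|^2,\qquad\widetilde P:=\frac n{n-1}P(u)=\Im\int h\,u_r\overline u .$$
Since $n(p-1)\geq4$, Lemma \ref{vir} yields
$$\widetilde P'\leq4E-2\int(1-h')|u_r|^2 .$$
Put $\kappa=h\coth r-1$, so that $1-h'=(n-1)\kappa$. The equation for $h$ gives
$$(\kappa\sinh^nr)'=h\sinh^nr,\qquad\Big(\big(\kappa-\tfrac{h^2}{n+2}\big)\sinh^nr\Big)'=\frac{n-2}{n+2}\,h\kappa\sinh^nr .$$
Integrating from $0$, we get first $\kappa\geq0$ and then $\kappa\geq\frac{h^2}{n+2}$. Moreover $\operatorname{div}(h\partial_r)=n$, so
$$\int h^2|u_r|^2=\frac{n^2}4M+\Big\|hu_r+\frac n2u\Big\|_2^2\geq\frac{n^2}4M+\frac{\widetilde P^2}M .$$
Consequently
$$\widetilde P'\leq4\Big(E-\frac{n^2(n-1)}{8(n+2)}M\Big)-\frac{2(n-1)}{(n+2)M}\widetilde P^2,$$
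and we conclude as in \S3.3.

\section{Standing waves of negative energy}
Until \S4.5 we take $p=1+\frac4n$. Put $\bar p=\min\{p,2\}$, and fix $\epsilon>0$ so small that, with $\alpha=1-2\epsilon$,
\begin{equation}\label{eps}
\alpha\,\frac{1+\bar p}2>1+\epsilon .
\end{equation}
On a Riemannian manifold with metric $G$, the stress tensor of a function $u$ is
$$\Theta(u)=\Re(du\otimes d\overline u)-\Big(\frac{|\nabla u|^2+|u|^2}2-\frac{|u|^{p+1}}{p+1}\Big)G .$$
It satisfies
\begin{equation}\label{div}
\operatorname{div}\Theta(u)=-\Re\big((-\Delta u+u-f(u))\,d\overline u\big).
\end{equation}
We write $L_u=-\Delta+1-f'(u)$, where $f'(u)$ is the real-linear differential of $f$.

\subsection{Two periodic solutions}
On $\RR^n$ we use the variables $(y,z)$, where $y=(y_1,y')\in\RR\times\RR^{n-2}$ and $z\in\RR$. There is no $y'$ if $n=2$. We write $\partial_1=\partial_{y_1}$. Let $\Sigma_\ell=\{|z|<\ell/2\}$. Let $X_\ell$ be the real space of the functions $U\in H^1_{loc}(\RR^n)$ that belong to $H^1(\Sigma_\ell)$, are invariant under $O(n-2)$ acting on $y'$, and satisfy
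$$U(y,z+\ell)=-U(y,z),\qquad U(y,-z)=\overline{U(y,z)}.$$
For $U\in X_\ell$, put $\tau(U)=\int_{\Sigma_\ell}\tr\Theta(U)$. The next Proposition is proved in Appendix A.

\begin{prop}\label{rings}
There are a compact interval $I\subset(2,\infty)$ and two continuous families $v_\ell,w_\ell\in X_\ell$, $\ell\in I$, of solutions of $-\Delta U+U=f(U)$, with the following properties. Here $U$ is either of them, and the constants are uniform in $\ell$.

a) $v_\ell=e^{i\pi z/\ell}q_\ell(y)$ and $w_\ell$ is real. On $\Sigma_\ell$, the functions $q_\ell$ and $w_\ell$ are positive, radial in $y$, and nonincreasing in $|y|$.

b) $|U|+|\nabla U|\leq Ce^{-(1-\epsilon)|y|}$.

c) $-\partial_1\Re U>0$ on $\Sigma_\ell\cap\{y_1>0\}$, and $-\partial_1\Re U\geq ce^{-(1+\epsilon)y_1}$ for $y_1\geq1$, $|y'|\leq1$, $|z|\leq1$.

d) The kernel of $L_U$ in $X_\ell$ is $\RR\,\partial_1U$.

e) There are integers $1\leq k<m$ such that, if $\tau_j=\tau(v_\ell)$ for $j\leq k$ and $\tau_j=\tau(w_\ell)$ for $k<j\leq m$, then
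$$\tau_1+\dots+\tau_j<0<\tau_{j+1}+\dots+\tau_m\qquad(1\leq j<m,\ \ell\in I),$$
and $\tau_1+\dots+\tau_m$ has opposite strict signs at the two ends of $I$.
\end{prop}

Continuity is meant in $H^1$ and in $C^1_{loc}$, after rescaling $z$ to a fixed period.

\subsection{The reduction}
Let $N$ be a large integer. We work on $\HH^n$ with the metric $N^2g$; the letter $r$ still denotes the $g$-distance to the origin. The angular variable of the polar coordinates is written
$$\big(\omega',\sqrt{1-|\omega'|^2}\,e^{i\theta}\big)\in\mathbb S^{n-1}\subset\RR^{n-2}\times\mathbb C .$$
Let $X$ be the real space of the $H^1$ functions that are invariant under $O(n-2)$ acting on $\omega'$ and satisfy
$$u(\theta+\pi/N)=-u(\theta),\qquad u(-\theta)=\overline{u(\theta)}.$$
Both $\Delta$ and $f$ preserve these symmetries. All the integrals and norms on $\HH^n$ are now taken on the wedge $|\theta|<\frac\pi{2N}$, and $\|\cdot\|$ is the $H^1$ norm.

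For $u\in X$, the real part vanishes at $\theta=\pm\frac\pi{2N}$, and the imaginary part vanishes at $\theta=0$ and $\theta=\frac\pi N$. Each of them can thus be extended by zero outside a wedge of angle $\pi/N$. The Gagliardo-Nirenberg inequality $\|v\|_{p+1}^{p+1}\leq C\|v\|_2^{4/n}\|\nabla v\|_2^2$ on $\HH^n$ (\cite{Ba}, \S6.1) is invariant under scaling of the metric. Therefore, uniformly in $N$,
\begin{equation}\label{sob}
\|u\|_{p+1}\leq C\|u\|,\qquad u\in X.
\end{equation}

Let $D$ be large, with $D<N^{1/4}$. Our parameters are
$$(\ell,d_1,\dots,d_{m-1})\in\mathcal P=I\times[D,N^{1/4}]^{m-1}.$$
Constants will not depend on $D$, $N$ or the parameters, and $o(1)$ will tend to $0$ as $D,N\to\infty$, uniformly on $\mathcal P$. Define $R$ by $\sinh R=\ell/\pi$, and set
$$y_1=N(r-R),\qquad y'=N\omega'\sinh R,\qquad z=N\theta\sinh R .$$
The wedge becomes $|z|<\ell/2$. On $\{|y|\leq2\sqrt N\}$ the metric is Euclidean up to $O(N^{-1/2})$.

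Put $t_1=0$ and $t_{j+1}=t_j+d_j$. Let $U_j$ be $v_\ell$ if $j\leq k$ and $w_\ell$ if $j>k$, translated by $t_j$ in the variable $y_1$. Take a smooth cut-off $\eta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and a nonzero radial $\zeta\geq0$ in $C_0^\infty(\{|y|<1\})$. We define the following elements of $X$:
$$W=\eta\big(|y|/\sqrt N\big)\sum_{j=1}^mU_j,\qquad Z_j=\zeta(y_1-t_j,y')\,\partial_1U_j .$$
They depend continuously on the parameters. Let $X^\perp$ be the set of the $\phi\in X$ with $\Re\langle\phi,Z_j\rangle=0$ for all $j$.

\begin{lemma}\label{red}
For $D$ and $N$ large, there are $\phi\in X^\perp$ and real numbers $\beta_1,\dots,\beta_m$, continuous on $\mathcal P$, such that $u=W+\phi$ solves
\begin{equation}\label{proj}
-\Delta u+u-f(u)=\sum_j\beta_jZ_j,
\end{equation}
and
\begin{equation}\label{phi}
\|\phi\|+\sum_j|\beta_j|\leq C\big(e^{-\alpha\bar pD/2}+N^{-1/2}\big).
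\end{equation}
Moreover, with $\varsigma=\min_j|y_1-t_j|$,
\begin{equation}\label{agmon}
\int e^{\varsigma}\big(|\nabla u|^2+|u|^2+|u|^{p+1}\big)\leq C.
\end{equation}
\end{lemma}

\begin{proof}
We first show that the map
$$X^\perp\times\RR^m\to X^*,\qquad(\phi,\beta)\mapsto L_W\phi-\sum\beta_jZ_j,$$
has a uniformly bounded inverse. It is Fredholm of index $0$, so a uniform lower bound suffices. If there were none, we would find a sequence with $D,N\to\infty$, $\ell$ convergent, $\|\phi\|+|\beta|=1$, and images tending to $0$.

After translation by $t_j$, a subsequence of $\phi$ converges weakly and locally to some $\phi^j\in X_\ell$. The limit satisfies
$$L_U\phi^j=\beta_j\,\zeta\partial_1U,\qquad\Re\langle\phi^j,\zeta\partial_1U\rangle=0,$$
where $U$ is the $j$-th profile. Pairing the equation with $\partial_1U$ gives $\beta_j=0$, and then $\phi^j=0$ by d). By b), $W$ is uniformly small away from the rings. So
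$$\|\phi\|^2=\Re\langle f'(W)\phi,\phi\rangle+o(1)\longrightarrow0,$$
a contradiction.

Next, bounded complex numbers satisfy
$$\Big|f\Big(\sum a_i\Big)-\sum f(a_i)\Big|\leq C\sum_{i\neq j}|a_ia_j|^{\bar p/2}.$$
With b) and the estimate on the metric, this gives
$$\|-\Delta W+W-f(W)\|_{X^*}\leq C\big(e^{-\alpha\bar pD/2}+N^{-1/2}\big).$$
By (\ref{sob}), the map $\phi\mapsto f(W+\phi)-f(W)-f'(W)\phi$, from $X$ to $X^*$, has Lipschitz constant $O(\rho^{\bar p-1})$ on the ball of radius $\rho\leq1$. The contraction principle gives (\ref{proj}), (\ref{phi}) and the continuity.

Finally let $\psi=\frac12\min\{\varsigma,L\}$, and pair (\ref{proj}) with $e^{2\psi}u$. Since $|\nabla\psi|\leq\frac12$, we get for every $\rho>0$
$$\frac34\|e^\psi u\|^2\leq\int|u|^{p-1}|e^\psi u|^2+C\leq Ce^{\rho}+C\|u\|_{L^{p+1}(\varsigma\geq\rho)}^{p-1}\|e^\psi u\|^2 .$$
By b) and (\ref{phi}), the last term can be absorbed for a fixed large $\rho$. Letting $L\to\infty$ and using (\ref{sob}), we obtain (\ref{agmon}).
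\end{proof}

\subsection{The balance of forces}
For $1\leq j<m$, put $s_j=(t_j+t_{j+1})/2$ and $\chi_j=\eta_0(y_1-s_j)$. Here $\eta_0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with values in $[0,1]$. Put also $\chi_0=0$ and $\chi_m=1$.

The field $\sinh r\,\partial_1$ is smooth on $\HH^n$, with covariant derivative $N^{-1}\cosh r\,\mathrm{Id}$. We pair (\ref{div}) with $\chi_j\frac{\sinh r}{\sinh R}\partial_1$ and integrate by parts, which is allowed by local $H^2$ regularity and (\ref{agmon}). For $1\leq j\leq m$ we get
\begin{equation}\label{force}
\Phi_j:=\sum_{i\leq j}\beta_i\pi_i=\mathcal F_j+\frac{\coth R}N\int\chi_j\frac{\cosh r}{\cosh R}\tr\Theta(u),
\end{equation}
where
$$\pi_i=\Re\int\frac{\sinh r}{\sinh R}Z_i\,\partial_1\overline u,\qquad\mathcal F_j=\int\chi_j'\frac{\sinh r}{\sinh R}\Theta_{11}(u).$$
By (\ref{phi}) and c), $\pi_i\geq c>0$. So all the $\beta_i$ vanish as soon as all the $\Phi_j$ do.

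Let $\tau_j^*=\int(\chi_j-\chi_{j-1})\tr\Theta(u)$. By (\ref{phi}) and b), $\tau_j^*=\tau_j+o(1)$. Since $r=R+y_1/N$ and $|y_1|\leq t_m+\varsigma$, the estimate (\ref{agmon}) allows us to remove the weight $\cosh r/\cosh R$:
\begin{equation}\label{force2}
\Phi_j=\mathcal F_j+\frac{\coth R}N\big(\tau_1+\dots+\tau_j+o(1)\big).
\end{equation}

\begin{lemma}\label{flux}
Let $j<m$. If $d_j=N^{1/4}$, then $\mathcal F_j=O(e^{-N^{1/4}/2})$. If $d_j=D$, then
$$\mathcal F_j\geq ce^{-(1+\epsilon)D}-Ce^{-\alpha(1+\bar p)D/2}-CN^{-1/2}.$$
\end{lemma}

\begin{proof}
The function $\chi_j'$ is supported in the slab $s_j\leq y_1\leq s_j+1$, where $\varsigma\geq d_j/2-1$. So the first claim follows from (\ref{agmon}).

Let $d_j=D$ and $V=U_j+U_{j+1}$. On the slab, the $H^1$ and $L^{p+1}$ norms of $U_j$ and $U_{j+1}$ are $O(e^{-\alpha D/2})$, and those of the other $U_i$ are $O(e^{-3\alpha D/2})$. With (\ref{phi}), this shows that $\mathcal F_j$ equals the Euclidean integral $\int_{\Sigma_\ell}\chi_j'\Theta_{11}(V)$, up to $O(e^{-\alpha(1+\bar p)D/2}+N^{-1/2})$. By (\ref{div}), this integral is
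\begin{multline*}
\Re\int\chi_jf(U_j)\,\partial_1\overline U_{j+1}+\Re\int\chi_jf(U_{j+1})\,\partial_1\overline U_j\\
+\frac1{p+1}\int\chi_j'\big(|V|^{p+1}-|U_j|^{p+1}-|U_{j+1}|^{p+1}\big).
\end{multline*}
On the support of $\chi_j$, the distance to the ring $j+1$ is at least $D/2-1$, and the sum of the distances to the two rings is at least $D$. By b), the last two terms are thus $O(e^{-\alpha(p+1)D/2})$.

In the first term, according to the types of the two rings, the integrand is $\chi_j$ times one of
$$q_\ell^p\,\partial_1q_\ell,\qquad q_\ell^p\cos(\pi z/\ell)\,\partial_1w_\ell,\qquad w_\ell^p\,\partial_1w_\ell .$$
The first factor is centered at $t_j$ and the last one at $t_{j+1}$. Since $y_1<t_{j+1}$, the integrand is nonnegative by a). By c), it is at least $ce^{-(1+\epsilon)D}$ when $|y_1-t_j|$, $|y'|$ and $|z|$ are at most $1$.
\end{proof}

We fix $D$ large, and then take $N$ large. By (\ref{eps}), (\ref{force2}), e) and Lemma \ref{flux}, for $j<m$,
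$$\Phi_j>0\ \text{ on }\{d_j=D\},\qquad\Phi_j<0\ \text{ on }\{d_j=N^{1/4}\}.$$
Since $\mathcal F_m=0$, the function $\Phi_m$ has opposite strict signs on the two faces where $\ell\in\partial I$. By the Poincar\'e-Miranda theorem, $\Phi=(\Phi_1,\dots,\Phi_m)$ has a zero in $\mathcal P$. At every such zero, $u$ solves $-\Delta u+u=f(u)$.

\subsection{The sign of the energy}
Consider any zero of $\Phi$, and let $E_N$ be the energy of $u$ on the wedge. We have $\|u\|^2=\|u\|_{p+1}^{p+1}$ and $n(\frac12-\frac1{p+1})=\frac2{p+1}$. Hence $\int\tr\Theta(u)=2E_N$. On the other hand, (\ref{force}) with $j=m$ gives $\int\cosh r\,\tr\Theta(u)=0$. By Taylor's formula and (\ref{agmon}),
$$2E_N=\int\Big(1-\frac{\cosh r}{\cosh R}\Big)\tr\Theta(u)=-\frac{\tanh R}N\int y_1\tr\Theta(u)+O\Big(\frac{t_m^2}{N^2}\Big).$$
On the support of $\chi_j-\chi_{j-1}$ we have $|y_1-t_j|\leq\varsigma+2$. Using (\ref{agmon}) again, and then e),
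$$\int y_1\tr\Theta(u)=\sum_{j=1}^mt_j\tau_j^*+O(1)=\sum_{j=1}^{m-1}d_j\sum_{i>j}\tau_i^*+O(1)\geq ct_m-C.$$
Since $D\leq t_m\leq mN^{1/4}$, we obtain $E_N\leq-c/N$ for $D$ and $N$ large.

We return to the metric $g$. The function $\varphi=N^{2/(p-1)}u$ solves $-\Delta\varphi+N^2\varphi=f(\varphi)$, so $e^{iN^2t}\varphi$ solves $(S)$. Its variance is finite by (\ref{agmon}). The mass $M_N$ of $u$ on the wedge is bounded, so
$$\frac{E(\varphi)}{M(\varphi)}=N^2\frac{E_N}{M_N}\leq-cN .$$
This proves Theorem \ref{stand} for $p=1+\frac4n$.

\subsection{Nearby powers}
We fix $D$ and $N$ as above. We keep $W$ and the $Z_j$, and replace $f$ in (\ref{proj}) by $\tilde f(u)=|u|^{\tilde p-1}u$. As $\tilde p\to p$, the difference $\tilde f-f$, from $X$ to $X^*$, tends to $0$ in $C^1$ on bounded sets. So the contraction of Lemma \ref{red} persists for $\tilde p$ near $p$. Its fixed point is jointly continuous in $\tilde p$ and in the parameters, and so are the $\pi_i$ and the $\Phi_j=\sum_{i\leq j}\beta_i\pi_i$.

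The positivity of the $\pi_i$ and the strict signs on the faces of $\mathcal P$ persist by compactness. We thus get a solution for each $\tilde p$ near $p$. As $\tilde p\to p$, the corresponding zeros accumulate only at zeros for the power $p$, where $E_N<0$. Hence the energy is negative for $\tilde p$ close to $p$. The proof of (\ref{agmon}), with $\rho$ depending on the solution, shows that the variance is finite. Theorem \ref{stand} is proved.

\section{Appendix A}
We prove Proposition \ref{rings}. We use the following facts, in dimensions $n-1$ and $n$ (\cite{Kw}, \cite{We}). The equation $-\Delta Q+Q=Q^p$ has a unique positive radial $H^1$ solution, and it is decreasing. The operator $L_+=-\Delta+1-pQ^{p-1}$ has exactly one negative eigenvalue, and its kernel is spanned by the $\partial_iQ$. The operator $L_-=-\Delta+1-Q^{p-1}$ is nonnegative, with kernel $\RR Q$.

\smallskip
\underline{The solution $v_\ell$}. Let $\xi=\pi/\ell$, and let $q_\ell$ be the positive radial solution of $-\Delta q+(1+\xi^2)q=q^p$ on $\RR^{n-1}$. An element of $X_\ell$ can be written
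$$e^{i\xi z}\sum_{j\geq0}\big(a_j(y)\cos2j\xi z+i\,b_j(y)\sin2j\xi z\big),$$
with real $a_j$ and $b_j$. We rescale $y$ by $\sqrt{1+\xi^2}$ and put $s=4\xi^2/(1+\xi^2)$. The equation $L_{v_\ell}\phi=0$ becomes $L_+a_0=0$ and, for $j\geq1$,
$$(\mathcal A+s\mathcal B_j)\binom{a_j}{b_j}=0,\qquad\mathcal A=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix},\quad\mathcal B_j=\begin{pmatrix}j^2&j\\j&j^2\end{pmatrix}\geq j^2-j .$$
By the $O(n-2)$ symmetry, $a_0$ is a multiple of $\partial_1q_\ell$.

For each $j\geq1$, at most one $s>0$ gives a nonzero solution $\psi$. Indeed $\mathcal B_j\psi\neq0$, for otherwise $a_j=-b_j$ would lie in both kernels, whose intersection is trivial. Hence $\langle\mathcal A\psi,\psi\rangle=-s\langle\mathcal B_j\psi,\psi\rangle<0$. Solutions for two different values of $s$ are orthogonal for $\mathcal B_j$ and for $\mathcal A$. They would span a plane on which $\mathcal A$ is negative definite, which is impossible.

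For $s$ bounded away from $0$, the operator $\mathcal A+s\mathcal B_j$ is positive when $j$ is large. So $v_\ell$ satisfies d) for all $\ell$ outside a locally finite set $\mathcal R\subset(0,\infty)$.

\smallskip
\underline{The solution $w_\ell$}. Let $\mathcal K$ be the cone of the nonnegative functions on $\RR^n$ that depend only on $|y|$ and $|z|$ and are nonincreasing in both. An $H^1$-bounded subset of $\mathcal K$ is precompact in $L^{p+1}$. Indeed, by monotonicity the mass on a unit cube at distance $\rho$ is $O(1/\rho)$, and it suffices to sum the Gagliardo-Nirenberg inequalities of the distant cubes.

By Steiner symmetrization, the quotient $\|w\|_{H^1}/\|w\|_{p+1}$ therefore attains its minimum over $H^1_0(\Sigma_\ell)$ at some $w_\ell\in\mathcal K$. We normalize $w_\ell$ to solve the equation. It is positive in $\Sigma_\ell$, and odd reflections extend it to a solution in $X_\ell$. As $\ell\to\infty$, the minimum tends to that of $\RR^n$. By compactness and the uniqueness of $Q$, we get $w_\ell\mathbf 1_{\Sigma_\ell}\to Q$ in $H^1(\RR^n)$, for any choice of the minimizers.

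For $\ell$ large, $w_\ell$ is unique and satisfies d). Otherwise, along a sequence $\ell\to\infty$, we could find $\phi\in X_\ell$ of norm $1$ which is either a multiple of the difference of two such minimizers, or an element of $\ker L_{w_\ell}$ orthogonal in $L^2$ to $\partial_1w_\ell$. In both cases $-\Delta\phi+\phi=V_\ell\phi$, where $V_\ell\mathbf 1_{\Sigma_\ell}\to f'(Q)$ in $L^{(p+1)/(p-1)}$.

A local weak limit of $\phi$ lies in the span of $iQ$ and the $\partial_iQ$. The symmetries of $X_\ell$ leave only the multiples of $\partial_1Q$. These are excluded by evenness in $y_1$ in the first case, and by orthogonality in the second. So the limit is $0$, and $1=\Re\int_{\Sigma_\ell}(V_\ell\phi)\overline\phi\to0$, a contradiction.

Uniqueness, compactness and elliptic regularity give the continuity in $\ell$.

\smallskip
\underline{The pointwise estimates}. Let $\ell$ range over a compact set of large values. Then $U\to0$ uniformly as $|y|\to\infty$, so $-\Delta|U|+(1-\epsilon)^2|U|\leq0$ for $|y|$ large. Comparison with $e^{-(1-\epsilon)|y|}$ and interior estimates give b).

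On $\Sigma_\ell\cap\{y_1>0\}$, the function $\psi=-\partial_1\Re U$ is nonnegative and nonzero, and
$$-\Delta\psi+\psi=p|U|^{p-1}\psi\geq0 .$$
So $\psi>0$ there. In the variables $(y',z)$, choose a ball $\mathbb B$ centered at $0$, of radius at least $2$, whose first Dirichlet eigenvalue is at most $2\epsilon$. Let $\varpi>0$ be its first eigenfunction. For $\ell$ larger than the diameter of $\mathbb B$, the function $e^{-(1+\epsilon)y_1}\varpi$ is a subsolution of $-\Delta+1$ on $(1,\infty)\times\mathbb B\subset\Sigma_\ell$. The maximum principle gives c).

\smallskip
\underline{The stresses}. Since $\operatorname{div}\Theta(U)=0$, the components $\Theta_{y_iy_i}$ have integral zero on $\Sigma_\ell$, and $\int\Theta_{zz}\,dy$ does not depend on $z$. Hence
$$\tau(v_\ell)=\ell\Big(\xi^2\int q_\ell^2-\frac1{n+2}\int q_\ell^{p+1}\Big),\qquad\tau(w_\ell)=\frac\ell2\int|\partial_zw_\ell(y,\ell/2)|^2dy .$$
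As $\ell\to\infty$, $\tau(v_\ell)\to-\infty$. By Hopf's lemma $\tau(w_\ell)>0$, and $\tau(w_\ell)\to\int_{\RR^n}\tr\Theta(Q)=0$.

The ratio $-\tau(v_\ell)/\tau(w_\ell)$ is thus continuous and tends to $+\infty$. Since $\mathcal R$ is locally finite, the ratio is positive and nonconstant on some compact interval $I_0$ disjoint from $\mathcal R$, which can be taken arbitrarily far to the right. Choose a rational number $(m-k)/k$ strictly between two of its values on $I_0$. Then
$$\tau_{\rm tot}=k\,\tau(v_\ell)+(m-k)\,\tau(w_\ell)$$
takes both signs on $I_0$. By continuity, there is a subinterval $I$, with opposite strict signs of $\tau_{\rm tot}$ at its ends, on which
$$|\tau_{\rm tot}|<\min\{-\tau(v_\ell),\tau(w_\ell)\}.$$
For $j\leq k$ we have $\tau_1+\dots+\tau_j\leq\tau(v_\ell)$, and for $k\leq j<m$ we have $\tau_{j+1}+\dots+\tau_m\geq\tau(w_\ell)$. In each case, subtracting from $\tau_{\rm tot}$ gives the sign of the complementary sum. This is e), and Proposition \ref{rings} is proved.

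\end{document}
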